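\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{Exact Simulation of Any Eigenvalue of the Gaussian $\beta$-Ensembles in Polylogarithmic Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{small}
Let $\beta>0$ be rational. We show that the distribution function of the $k$-th largest eigenvalue of the $n\times n$ Gaussian $\beta$-ensemble can be computed to $m$ binary places in time polynomial in $m$ and $\log n$, uniformly from the edge of the spectrum to its center. It follows that this eigenvalue can be simulated exactly in expected time $(\log n)^{O(1)}$. The best earlier bound for an exact method was $O(n^{2/3})$, for a uniformly chosen eigenvalue of GUE. The proof expands the moments of the random Hermite recurrence to an order that grows with the precision. It uses no determinantal structure and applies in particular to GOE and GSE.
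\end{small}

\section{Introduction}

Applications of random matrix theory involve a matrix of some finite size $n$, and often only one of its eigenvalues. The law of that eigenvalue is usually either replaced by its limit or estimated by simulating the matrix. The first method has an error that cannot be reduced at will, and the second becomes expensive as $n$ grows.

For sums of independent variables the same difficulty has a familiar solution. The number of heads in $n$ coin tosses can be generated exactly, at a cost that does not grow with $n$, without tossing the coins: one combines rejection with sufficiently accurate forms of Stirling's formula \cite{Dev}. We ask whether an eigenvalue can likewise be generated without generating the matrix.

Let $\lambda_1\ge\dots\ge\lambda_n$ have joint density proportional to
\begin{equation}\label{density}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n e^{-\beta\lambda_i^2/4},
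\end{equation}
so that $\beta=1,2,4$ give GOE$_n$, GUE$_n$ and GSE$_n$, and put $F_{n,k}(t)=\bP(\lambda_k\le t)$.

The tridiagonal model of Dumitriu and Edelman \cite{DE}, with bisection, gives each binary digit of $\lambda_k$ in $O(n)$ operations. For the largest eigenvalue, Edelman and Persson \cite{EP} keep a corner of size of order $n^{1/3}$, which gives an approximate sample. The problem of exact simulation in sublinear time was taken up by Devroye and Hamdan \cite{DH}. They generate a uniformly chosen eigenvalue of GUE$_n$ in expected time $O(n^{2/3})$, using the one-point density and an asymptotic formula for Hermite polynomials. For a prescribed index $k$, or for $\beta\ne2$, we know of no sublinear exact method.

For distribution functions there are effective numerical methods based on Fredholm determinants when $\beta=1,2,4$ \cite{Bor1}, on Riemann--Hilbert problems when $\beta=2$ \cite{OT}, and on a boundary value problem for the edge limit at general $\beta$ \cite{TZ}. There are also asymptotic expansions at the edge \cite{Bor2}. To our knowledge, none of these gives a proved complexity bound that is polylogarithmic in both $n$ and the inverse error, uniformly in $k$.

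Our first result is the analytic tool. It is an effective form of the expansions of Plancherel--Rotach, or discrete WKB, type for a slowly varying recurrence. Time means bit complexity unless we say otherwise.

\begin{thm}\label{products}
There is an absolute constant $C_*$ with the following property. Let $\rho$ be a positive integer, $K\ge1$ and $P\ge1+\log\rho$. Let $A(x)$ be a $D\times D$ matrix function, analytic on $|x|\le3\rho$, whose values can be computed in time polynomial in $D,K,P$ and the number of digits requested. Suppose that one of the following holds on this disc.
\begin{enumerate}
\item[(a)] $\|A-I\|\le K/\rho$.
\item[(b)] $D\ge2$ and $\|A-\Lambda\|\le K/\rho$, where $\Lambda$ is diagonal, its entries have modulus in $[\frac12,2]$ and modulus $1$ for real $x$, and any two of them differ by at least $C_*D(K+P)/\rho$.
\end{enumerate}
Then $A(\rho-1)\cdots A(1)A(0)$ can be computed with error at most $e^{-P}$ in time polynomial in $D,K,P$.
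\end{thm}

The transformation used for (b) is classical \cite{BL}, and iterating such transformations to exponential accuracy goes back to \cite{Nei,Ber}. From Theorem \ref{products} we obtain

\begin{thm}\label{cdf}
Fix a rational $\beta>0$. There is a deterministic algorithm which, given integers $1\le k\le n$ and $m\ge1$ and a rational $t$, computes $F_{n,k}(t)$ with error at most $2^{-m}$. Its running time is polynomial in $\log n$, $m$ and the bit length of $t$.
\end{thm}

To state the main result, recall the real RAM model used in \cite{Dev,DH}. Real numbers are stored exactly, arithmetic and elementary functions have unit cost, and independent uniform variables on $[0,1]$ are available.

\begin{thm}\label{sampling}
Fix a rational $\beta>0$. The following hold uniformly in $n\ge2$ and $1\le k\le n$.
\begin{enumerate}
\item[(i)] Using fair coins, one can generate a variable with exactly the law of $\lfloor2^m\lambda_k\rfloor$ in expected time $(m+\log n)^{O(1)}$.
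\item[(ii)] In the real RAM model, one can generate a variable with exactly the law of $\lambda_k$ in expected time $(\log n)^{O(1)}$.
\end{enumerate}
\end{thm}

Taking $\beta=2$ and $k$ uniform in (ii) replaces the bound $n^{2/3}$ of \cite{DH} by a power of $\log n$. Since reading $n$ takes time $\log n$, part (i) is best possible apart from the exponent. Our exponents are large, and we make no claim of practical efficiency. The theorems concern one eigenvalue at a time; joint laws are not treated.

In \S2 we express $F_{n,k}$ through a phase and divide its evolution into a polylogarithmic number of blocks. Phases of this kind, and the division into zones before, at and after the turning point, are standard in the study of \eqref{density}; see \cite{VV,LP,ABZ}. In \S3 we compute the transition kernel of a whole block without running through its steps. Theorems \ref{cdf} and \ref{sampling} are proved in \S4, and Theorem \ref{products} in the Appendix.

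\section{The phase and its three zones}

By symmetry we may assume $t\ge0$, and we put $\tau=t/2$. Let $L$ be twice the sum of $m$, $\lceil\log n\rceil$ and the bit length of $t$, plus a large constant depending on $\beta$. Constants $c,C$ and implied constants depend only on $\beta$. A quantity is \emph{computable} if it can be found, to the stated accuracy, in time $L^{O(1)}$. It suffices to compute $F_{n,k}(t)$ with error $L^{O(1)}e^{-L}$.

We deal with rounding once and for all. Each routine below performs $L^{O(1)}$ arithmetic operations and evaluations of $\exp$, $\log$ and square root. All numbers have modulus at most $\exp(L^{O(1)})$, and all divisors and arguments of $\log$ and square root have modulus at least $\exp(-L^{O(1)})$. One operation therefore magnifies errors by at most $\exp(L^{O(1)})$, and $L^{O(1)}$ working digits suffice. The thresholds on which the routines branch have slack, so these comparisons need not be exact.

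\subsection{The phase}

Let $g_j\sim N(0,2/\beta)$ and $\gamma_j\sim\chi^2_{\beta j}/\beta$, $j\ge1$, be independent. Let $J_n$ be the symmetric tridiagonal matrix with diagonal $g_1,\dots,g_n$ and off-diagonal $\sqrt{\gamma_1},\dots,\sqrt{\gamma_{n-1}}$. Its eigenvalues have the law \eqref{density} \cite{DE}. The determinants $p_j=\det(t-J_j)$ satisfy
\[
p_{j+1}=(t-g_{j+1})p_j-\gamma_jp_{j-1},\qquad p_0=1,\quad p_{-1}=0 .
\]
Let $N_j$ be the number of sign changes in $p_0,\dots,p_{j-1}$. By Sturm's theorem, the number $\cN$ of eigenvalues of $J_n$ above $t$ is $N_{n+1}$.

Set
\[
u_j=p_j-\tau p_{j-1},\qquad y_j=p_{j-1},\qquad d_j=j-\tau^2,\qquad \hat\gamma_j=\frac{\gamma_j-j}{\sqrt j}.
\]
The $\hat\gamma_j$ are centered and uniformly subexponential. The recurrence becomes
\begin{equation}\label{rec}
y_{j+1}=u_j+\tau y_j,\qquad
u_{j+1}=\tau u_j-d_jy_j-g_{j+1}y_{j+1}-\sqrt j\,\hat\gamma_jy_j .
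\end{equation}
We call this \emph{step $j$}. For numbers $h_j>0$, chosen below, put $z_j=u_j+ih_jy_j$. Let $\varphi_j$ be the argument of $z_j$ that lies in $(\pi N_j,\pi N_j+\pi)$. Then
\begin{equation}\label{readout}
F_{n,k}(t)=\bP(\cN<k)=\bP(\varphi_{n+1}<\pi k).
\end{equation}
The map $z_j\mapsto z_{j+1}$ is real-linear with positive determinant. Its action on arguments has a unique continuous lift $\Phi_j:\bR\to\bR$ with $\Phi_j(0)\in(0,\pi)$. This lift is increasing and commutes with translation by $\pi$. Hence $\varphi_{j+1}=\Phi_j(\varphi_j)$, and the phase is a Markov chain.

\subsection{Levels near the center}

When $\tau$ is small the first steps, whose noise is not small, influence the count. We take them one at a time.

\begin{lemma}\label{initial}
Suppose $\tau<L^{13}$, $1\le j\le2L^{27}$, $h_j\ge\max(1,\tau)$, and $\nu\in[-L^6,L^6]$. Then $\bE e^{i\pi\nu N_j}$ and $\bE e^{i\nu\varphi_j}$ are computable with error at most $e^{-2L}$.
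\end{lemma}

\begin{proof}
The ratios $r_j=p_j/p_{j-1}$ form a Markov chain with transition density
\[
k_j(r,r')=\int_0^\infty \mathfrak n(t-r'-\gamma/r)\,\varrho_j(\gamma)\,d\gamma,
\]
where $\mathfrak n$ and $\varrho_j$ are the densities of $g_1$ and $\gamma_j$. Moreover $N_j$ counts the negative terms among $r_1,\dots,r_{j-1}$, and
\[
\varphi_j=\pi N_j+\arccot\big((r_j-\tau)/h_j\big).
\]
Let $f_j$ be the density of $r_j$ weighted by $e^{i\pi\nu N_j}$. Put $\xi(r)=e^{i\pi\nu}$ for $r<0$ and $\xi(r)=1$ for $r>0$. Then
\begin{equation}\label{forward}
f_1(r)=\mathfrak n(t-r),\qquad f_{j+1}(r')=\int\xi(r)f_j(r)k_j(r,r')\,dr .
\end{equation}

Let $\alpha=L^{-14}$ and let $\Sigma$ be the union of the two sectors $|\arg(\pm r)|\le\alpha$. If $r$ and $r'$ are rotated from the real axis by angles $\vartheta,\vartheta'\in[-\alpha,\alpha]$, rotate the contour of $\gamma$ by $\vartheta+\vartheta'$. The argument of $\mathfrak n$ is then $t-e^{i\vartheta'}x$ with $x$ real, and
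\[
\re(t-e^{i\vartheta'}x)^2\ge-\frac{t^2\sin^2\vartheta'}{\cos2\vartheta'}\ge-1 .
\]
The integral of $|\varrho_j|$ along the new contour is $\cos(\vartheta+\vartheta')^{-\beta j/2}\le C$. Thus $k_j$ is analytic and bounded by $C$ on $\Sigma^2$. By \eqref{forward}, $f_j$ is analytic and bounded by $C$ on $\Sigma$. So is $\exp\{i\nu\arccot((r-\tau)/h_j)\}$, because the imaginary part of the arccotangent is $O(\alpha)$ there.

Let $Y=\{r\in\bR:e^{-3L}\le|r|\le e^{3L}\}$. Divide $Y$ into intervals of length at most $\alpha/4$ in the variable $\log|r|$, and use Clenshaw--Curtis quadrature with $CL$ nodes on each. This gives a rule $Q$ with positive weights and $L^{O(1)}$ nodes. It integrates over $Y$ any function analytic and bounded by $1$ on $\Sigma$ with error at most $e^{-9L}$ \cite{Tre}. In particular
\[
Q[k_j(r,\cdot)]\le1+Ce^{-9L}\qquad\text{for every real }r\ne0 .
\]
Since the density of each $r_j$ is bounded, $\bP(r_j\notin Y)\le Cje^{-3L}$.

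Now replace the integral in \eqref{forward} by $Q$, and measure errors at the nodes in the norm $f\mapsto Q[|f|]$. One step multiplies the existing error by at most $1+Ce^{-9L}$. It adds at most $2\bP(r_j\notin Y)+Ce^{-6L}$. The total error is therefore $L^{O(1)}e^{-3L}$, and a last application of $Q$ gives both expectations.

It remains to evaluate $k_j$ at the nodes, with error $e^{-9L}$. For this we may restrict to $e^{-CL}\le\gamma\le L^{28}$ and $|t-r'-\gamma/r|\le L$. This range splits into $L^{O(1)}$ intervals on which $\gamma/r$ varies by at most $1$ and $\log\gamma$ by at most $L^{-29}$. The same quadrature applies on each.
\end{proof}

If $\tau<L^{13}$ and $n<2L^{27}$, the lemma and a discrete Fourier transform give the law of $\cN$. Theorem \ref{cdf} is proved in that case, and we exclude it from now on.

\subsection{Levels away from the center}

Suppose $\tau\ge L^{13}$. The turning point of \eqref{rec} is at $j=\tau^2$, and we show that steps well before it can be dropped. Put
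\[
j_2=\lceil\tau^2+L^4\tau^{2/3}\rceil,\quad H=\sqrt{j_2-\tau^2},\quad
j_0=\lceil\tau^2-H^2\rceil,\quad j_1=\lceil\tau^2-H^2/2\rceil .
\]
Note that $L^6\tau\le H^3\le\frac{11}{10}L^6\tau$.

\begin{lemma}\label{trunc}
If $n\le j_1$ then $\bP(\cN\ne0)\le e^{-L}$. If $n>j_1$, deleting the first $j_0$ rows and columns of $J_n$ changes the law of $\cN$ by at most $e^{-L}$ in total variation.
\end{lemma}

\begin{proof}
We first bound $J_{j_1}$ by summation by parts, as in \cite{RRV,LR}. The variables $e_j=\sqrt{\gamma_j}-\bE\sqrt{\gamma_j}$ are uniformly subgaussian. Replacing each off-diagonal entry $\sqrt{\gamma_j}$ by the larger number $\sqrt{j_1}+e_j$ can only increase the largest eigenvalue. Call the new matrix $J'$.

Cut $\{1,\dots,j_1\}$ into windows of length between $w=\tau^{2/3}$ and $2w$. Except with probability $e^{-cL^2}$, all partial sums of the $g_j$ and of the $e_j$ within windows are at most $S=L\sqrt w$ in modulus. Let $v$ be a unit vector, extended by zero, and let $\nabla v$ be its sequence of differences. Abel summation on each window and the Cauchy--Schwarz inequality give
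\[
\langle v,J'v\rangle\le\sqrt{j_1}\,\big(2-\|\nabla v\|^2\big)+CS\big(w^{-1}+\|\nabla v\|\big)
\le2\sqrt{j_1}+CL^2\tau^{-1/3}.
\]
We have $t-2\sqrt{j_1}\ge H^2/3\tau$ and $H^2/\tau\ge L^4\tau^{-1/3}$. Also, the spectrum of $J_{j_1}$ is symmetric in law. Hence, except with probability $2e^{-cL^2}$, the spectrum of $V=t-J_{j_1}$ lies in $[H^2/4\tau,\,4\tau]$. This proves the first assertion.

Let $V'$ be the principal submatrix of $V$ on the indices $j_0+1,\dots,j_1$. Its spectrum lies in the same interval. The last diagonal entries of $V^l$ and $(V')^l$ agree for $l\le j_1-j_0$. On that interval, Chebyshev approximation of $1/x$ by a polynomial of degree $j_1-j_0$ has error at most $C\tau\exp(-cH^3/\tau)$. So the last diagonal entries of $V^{-1}$ and $(V')^{-1}$ differ by at most $e^{-cL^6}$.

Take Schur complements with respect to these positive definite blocks. Both counts become the count for the matrix on the indices $j_1+1,\dots,n$, with $g_{j_1+1}$ shifted by $\gamma_{j_1}$ times the respective entry. The shifts are independent of this last matrix. When $\gamma_{j_1}\le2\tau^2$, which fails with probability at most $e^{-cL^2}$, they differ by at most $e^{-cL^6}$. Since $g_{j_1+1}$ is Gaussian, the second assertion follows.
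\end{proof}

We may thus assume $n>j_1$ and start the chain at $\varphi_{j_0}=0$.

\subsection{Conclusion}\label{blocks}

The remaining steps are grouped as follows.
\begin{itemize}
\item If $\tau<L^{13}$, the \emph{initial zone} $j<L^{27}$ is covered by Lemma \ref{initial}. The steps $L^{27}\le j\le n$ form the \emph{oscillatory zone}.
\item If $\tau\ge L^{13}$ and $n<\tau^2+2H^2$, the steps $j_0\le j\le n$ form the \emph{turning zone}.
\item Otherwise the steps $j_0\le j<j_2$ form the turning zone, and the steps $j_2\le j\le n$ form the oscillatory zone.
\end{itemize}
We take $h_j=H$ in the turning zone and $h_j=\sqrt{d_j}$ in the oscillatory zone, endpoints included. The two choices agree at $j_2$.

Let $\sigma=L^{-3}$ and $\eps=1/200$. Divide the turning and oscillatory zones into \emph{blocks} $b\le j<b+B$ with
\[
\eps\sigma^2h_b^2\le B\le3\eps\sigma^2h_b^2 .
\]
There are $O(L^7)$ blocks, and each has $B\ge L^6$. By \eqref{rec},
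\begin{equation}\label{normal}
z_{j+1}=a_j(I+X_j)z_j,\qquad X_j=\bar X_j+g_{j+1}G_j+\hat\gamma_jG_j',
\end{equation}
where $\bar X_j,G_j,G_j'$ are deterministic real-linear maps of $\mathbb C$. In the turning zone $a_j=\tau$ and
\begin{equation}\label{Xturn}
X_jz=\frac H\tau\Big(i\re z-\frac{d_j}{H^2}\im z\Big)
-g_{j+1}\Big(\frac{\re z}\tau+\frac{\im z}H\Big)-\hat\gamma_j\frac{\sqrt j\,\im z}{\tau H}.
\end{equation}
In the oscillatory zone $a_j=\tau+ih_j$, so that $|a_j|=\sqrt j$, and
\begin{equation}\label{Xosc}
X_jz=\frac{\big(i(h_{j+1}-h_j)-g_{j+1}\big)\im(a_jz)-\sqrt j\,\hat\gamma_j\im z}{a_jh_j}.
\end{equation}
In both zones
\begin{equation}\label{sizes}
\|\bar X_j\|\le\frac{8\eps}B,\qquad \|G_j\|+\|G_j'\|\le\frac{C\sigma}{\sqrt B}.
\end{equation}

\section{Expansion of the transition kernel of a block}

Fix a block. Write $\omega_j=\arg a_j\in[0,\pi/2]$, $\theta_j=\omega_b+\dots+\omega_{j-1}$ and $\theta=\theta_{b+B}$. We also fix
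\[
\Omega=L^{9/2},\qquad R=L^5,\qquad M=L^{28}.
\]
We show that the kernel of the block is nearly a trigonometric polynomial with frequencies at most $\Omega$, and then compute its coefficients.

\subsection{Concentration}

Define real-linear maps $T_j$ by $z_j=a_b\cdots a_{j-1}T_jz_b$, so that
\[
T_b=I,\qquad T_{j+1}=(I+e^{-i\theta_j}X_je^{i\theta_j})T_j .
\]
Let $\bar T_j$ be obtained by replacing $X_j$ with $\bar X_j$. By \eqref{sizes}, $\|\bar T_j-I\|\le1/20$. Let $\cG$ be the event that $\|T_j-\bar T_j\|\le\eps/1000$ and $\|X_j\|\le1/5$ throughout the block.

\begin{lemma}\label{conc}
We have $\bP(\cG^c)\le e^{-cL^6}$. On $\cG$ we have $\|T_j-I\|\le1/10$ and
\begin{equation}\label{lift}
\varphi_j=\varphi_b+\theta_j+\Arg(T_jz_b/z_b),
\end{equation}
where $\Arg$ is the principal argument.
\end{lemma}

\begin{proof}
The matrices $\bar T_j^{-1}T_j$ form a martingale. Stop it when $\|T_j-\bar T_j\|$ first exceeds $\eps/1000$. Its increments are then conditionally subexponential with norm $C\sigma/\sqrt B$. Bernstein's maximal inequality bounds the probability of stopping by
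\[
C\exp\{-c\min(\sigma^{-2},\sqrt B/\sigma)\}\le e^{-cL^6}.
\]
A union bound handles the condition on $X_j$.

If $\|X_j\|\le1/4$ and $z=e^{i\varphi}$, then $\varphi\mapsto\varphi+\omega_j+\Arg(1+X_jz/z)$ is a continuous lift of step $j$. Its value at $0$ lies in $(-\frac12,\frac\pi2+\frac12)$ and has positive sine, so this lift is $\Phi_j$. The principal arguments telescope because every $T_jz_b/z_b$ is close to $1$.
\end{proof}

\subsection{Smoothing}

We view the phase on the circle $\bR/2\pi M\bZ$, whose frequencies are $\nu\in M^{-1}\bZ$. Let $\mathsf K_\varphi$ be the law of $\varphi_{b+B}$ on this circle given $\varphi_b=\varphi$. Let $\Pi$ be the Fourier projection onto $|\nu|\le\Omega$.

\begin{lemma}\label{smooth}
For every $\varphi$, $\|\mathsf K_\varphi-\Pi\mathsf K_\varphi\|_{\mathrm{TV}}\le e^{-L}$.
\end{lemma}

\begin{proof}
On the block write $g_{j+1}=g^\perp_{j+1}+s\sqrt{2/\beta B}$, where $\sum g^\perp_{j+1}=0$. Then $s$ is standard normal and independent of $(g^\perp,\gamma)$. Let $\cG'$ be the set of $(g^\perp,\gamma)$ for which $\cG$ holds at some $s_0\in[-L,L]$. The event $\cG'\cap\{|s|\le L\}$ fails with probability at most $Ce^{-L^2/2}$.

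Fix $(g^\perp,\gamma)\in\cG'$ and allow $s$ to be complex. Changing $s_0$ to $s$ changes each $X_j$ by at most $C\sigma|s-s_0|/B$. By variation of constants,
\[
\|T_j(s)-T_j(s_0)\|\le C\sigma|s-s_0|\qquad(|s|\le c/\sigma).
\]
Thus \eqref{lift} holds for all real $|s|\le L$. The final phase $\psi(s)=\varphi_{b+B}$ extends analytically to $|s|\le c/\sigma$, where $|\psi-\varphi-\theta|\le1$. By Cauchy's estimate,
\begin{equation}\label{second}
|\psi''(s)|\le C\sigma^2\qquad(|s|\le2L).
\end{equation}

Next we show that $\psi'(0)\ge c\sigma$. From \eqref{rec},
\[
\partial\varphi_{j+1}/\partial g_{j+1}=h_{j+1}^{-1}\sin^2\varphi_{j+1}.
\]
The derivative of $\varphi_{b+B}$ with respect to $\varphi_{j+1}$ is bounded below, since $T_{b+B}T_{j+1}^{-1}$ is close to $I$. Hence
\begin{equation}\label{first}
\psi'(0)\ge\frac c{h_b\sqrt B}\sum_{j=b+1}^{b+B}\sin^2\varphi_j .
\end{equation}
Let $\mathcal S$ be the set of points within $\eps/100$ of $\pi\bZ$. We claim that the noise-free phase, given by \eqref{lift} with $\bar T_j$, is outside $\mathcal S$ for at least $B/4$ indices.

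In the turning zone this phase stays within $1/10$ of its initial value. By \eqref{Xturn}, whenever $|\sin\varphi_j|\le1/2$ it increases by at least $H/3\tau\ge\eps/3B$. It therefore passes through $\mathcal S$ at most once, in at most $1+B/10$ steps.

In the oscillatory zone the noise-free phase is $\varphi+\theta_j+O(\sigma^2)$, and the error term is negligible compared with $\eps$. The increments $\omega_j$ are within a factor $2$ of each other and at most $\pi/2$. They are at least $\eps/2B$, since $\omega_j\ge h_j/\sqrt j$ and either $d_j\ge\tau^2$ or $h_j^3\ge L^6\tau$. A passage through $\mathcal S$ lasts at most $1+\eps/(40\min\omega_j)$ steps. Two passages are separated by at least $\max(1,1/\max\omega_j)$ steps outside $\mathcal S$. This proves the claim.

At $s=0$ the true and noise-free phases differ by less than $\eps/200$. So the sum in \eqref{first} is at least $cB$, and $\psi'(0)\ge c\sqrt B/h_b\ge c\sigma$.

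With \eqref{second} this gives $\im\psi(x+iy)\ge c\sigma y$ for $|x|\le L$ and $0\le y\le1$. Move the contour up by one unit if $\nu>0$, and down if $\nu<0$. We obtain
\[
\Big|\int_{-L}^Le^{i\nu\psi(s)}e^{-s^2/2}\,ds\Big|
\le Ce^{-c\sigma|\nu|}+\frac{Ce^{-L^2/2}}{1+\sigma|\nu|}.
\]
Now average over $\cG'$. Since $\sigma\Omega=L^{3/2}$, Parseval's identity shows that the part of $\mathsf K_\varphi$ coming from $\cG'\cap\{|s|\le L\}$ is within $e^{-cL^{3/2}}$ of its projection. The remaining part has mass at most $Ce^{-L^2/2}$, and $\Pi$ has norm $L^{O(1)}$ on measures.
\end{proof}

\subsection{Reduction to moments}

In the coordinates $(z,\bar z)$, step $j$ divided by $|a_j|$ is the matrix
\[
\mathrm{diag}(e^{i\omega_j},e^{-i\omega_j})\,(I+X_j).
\]
Let $\cA_l(j)$ be the expectation of its $l$-th symmetric tensor power, written in the orthonormal monomial basis. This matrix has order $l+1$. Put $Z=z_{b+B}/|a_b\cdots a_{b+B-1}|$. By independence, the product
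\begin{equation}\label{product}
\cA_l(b+B-1)\cdots\cA_l(b)
\end{equation}
expresses the moments $\bE Z^\kappa\bar Z^{l-\kappa}$ linearly in the monomials $z_b^{\kappa'}\bar z_b^{\,l-\kappa'}$.

The cumulant of $\hat\gamma_j$ of order $r\ge2$ is $(r-1)!(2/\beta)^{r-1}j^{1-r/2}$. So its moments are polynomials in $j^{-1/2}$ with nonnegative coefficients. Together with \eqref{Xturn} and \eqref{Xosc}, this continues $\omega$ and $\cA_l$ analytically from the integers $j$ to the disc $|x-b|\le5B$. On this disc the $r$-th moment is at most $C^rr!$ in modulus, and \eqref{sizes} holds up to a constant factor. In the oscillatory zone,
\begin{equation}\label{omega}
\omega'(x)=\frac{\tau}{2x\sqrt{x-\tau^2}},
\end{equation}
so $|\im\omega|\le C\sigma^2$ on the disc. In the turning zone $\omega=0$.

Expand $\bE(I+X)^{\otimes l}$ for $l\le2R$. The term of first order has norm at most $CR/B$. The term of order $r\ge2$ has norm at most $(CR\sigma/\sqrt B)^r$. As $R\sigma/\sqrt B\le1/L$ and $R^2\sigma^2\le R$, we find
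\begin{equation}\label{Al}
\cA_l(x)=\mathrm{diag}\big(e^{i(l-2\kappa)\omega(x)}\big)_{\kappa=0}^l\,\big(I+O(R/B)\big),
\qquad|x-b|\le5B .
\end{equation}
The values $\cA_l(x)$ are computable to any $L^{O(1)}$ digits by expanding a polynomial of degree $l$ in $z,\bar z,g,\hat\gamma$.

\begin{lemma}\label{moments}
The angle $\theta$ and the products \eqref{product}, $l\le R$, are computable with error at most $e^{-L^6}$.
\end{lemma}

\begin{proof}
For $\theta$, replace $\omega(x)$ by a Taylor polynomial and sum it in closed form. In the turning zone, \eqref{Al} allows us to apply Theorem \ref{products}(a) to the whole block.

In the oscillatory zone we must deal with resonances, where two diagonal entries in \eqref{Al} meet. Let $\dot\omega$ be the maximum of $|\omega'|$ on the disc, and set
\[
\delta(x)=\min_{1\le q\le R}\dist(q\omega(x),\pi\bZ).
\]
Cut the block into consecutive pieces. The piece starting at $x_0$ has length
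\[
\rho=\max\big(1,\lfloor\delta(x_0)/8R\dot\omega\rfloor\big),
\]
or extends to the end of the block if that comes first. If $\dot\omega=0$ there is a single piece.

By \eqref{omega}, $\omega'\ge c\dot\omega$ on the block. Let $\mathcal Z$ consist of the two ends of the block and the $O(R^2)$ points in it where $\delta$ vanishes. Then $\delta(x)\ge c\dot\omega\dist(x,\mathcal Z)$. Every piece but the last thus has length at least $\max(1,c\dist(x_0,\mathcal Z)/R)$, and there are $O(R^3\log B)$ pieces.

By \eqref{Al}, all partial products have norm at most $e^{CR}$. So it suffices to compute the product over each piece with $P=2L^6$. If $\rho\le L^{18}$ we multiply directly. Otherwise write $\delta=\delta(x_0)$, and note that
\begin{equation}\label{vary}
R\,|\omega(x)-\omega(x_0)|\le\delta/2\qquad(|x-x_0|\le4\rho).
\end{equation}

Suppose $\rho\delta\ge L^{12}$. By \eqref{vary}, the diagonal entries in \eqref{Al} are separated by $c\delta$ on this disc. Theorem \ref{products}(b) applies with $D=l+1$ and $K=CR$, the case $l=0$ being trivial.

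Suppose $\rho\delta<L^{12}$, so that $R\delta\le1$. Let $q$ attain the minimum that defines $\delta$. For $|x-x_0|\le3\rho$, the sum $\omega(x)+\dots+\omega(x+q-1)$ is within $2\delta$ of a fixed multiple of $\pi$. Therefore
\[
\cA_l(x+q-1)\cdots\cA_l(x)=\pm I+O(R\delta+R^2/B)=\pm I+O(L^{17}/\rho),
\]
with a fixed sign. Apply Theorem \ref{products}(a) to this product of $q$ steps, with the sign removed, in the variable $(x-x_0)/q$. The fewer than $q$ remaining factors are multiplied directly.
\end{proof}

\subsection{Conclusion}

\begin{lemma}\label{kernel}
There are computable numbers $c_{\nu,r}$, for $\nu\in M^{-1}\bZ$ with $|\nu|\le\Omega$ and integers $|r|\le R$, such that for all $\varphi$
\begin{equation}\label{coeff}
\Big|\bE\big[e^{i\nu\varphi_{b+B}}\mid\varphi_b=\varphi\big]-\sum_{r}c_{\nu,r}\,e^{i(\nu+2r)\varphi}\Big|\le e^{-2L}.
\end{equation}
\end{lemma}

\begin{proof}
Take $z_b=e^{i\varphi}$ and put $\zeta=T_{b+B}z_b/z_b=e^{-i(\theta+\varphi)}Z$. On $\cG$ we have $|\zeta-1|\le1/10$ and
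\[
e^{i\nu\varphi_{b+B}}=e^{i\nu(\varphi+\theta)}(\zeta/\bar\zeta)^{\nu/2}.
\]
Let $Q_\nu$ be the Taylor polynomial of total degree $R$ of $(x/x')^{\nu/2}$ at $(1,1)$. This function is bounded by $e^{C\Omega}$ on the polydisc of radius $1/2$. Hence replacing $(\zeta/\bar\zeta)^{\nu/2}$ by $Q_\nu(\zeta,\bar\zeta)$ on $\cG$ costs at most $e^{C\Omega-R}$.

For every $\zeta$ we have $|Q_\nu(\zeta,\bar\zeta)|\le e^{CR}(1+|\zeta|^R)$. By \eqref{Al} with $l=2R$, $\bE|\zeta|^{2R}\le e^{CR}$. So by Cauchy--Schwarz and Lemma \ref{conc}, the event $\cG^c$ contributes at most $e^{CR-cL^6}$.

Finally, $\bE Q_\nu(\zeta,\bar\zeta)$ is a combination of the moments $\bE\zeta^\kappa\bar\zeta^{\,l-\kappa}$, $l\le R$, with coefficients at most $e^{CR}$. Each moment is a trigonometric polynomial in $2\varphi$ of degree at most $l$, whose coefficients are supplied by Lemma \ref{moments}.
\end{proof}

\section{The distribution function and exact simulation}

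\subsection{Proof of Theorem \ref{cdf}}

For each block, let $\widehat{\mathsf K}_\varphi$ be the complex measure on $\bR/2\pi M\bZ$ whose Fourier coefficients are the sums in \eqref{coeff} for $|\nu|\le\Omega$, and zero otherwise. Lemmas \ref{smooth} and \ref{kernel} give
\[
\sup_\varphi\|\widehat{\mathsf K}_\varphi-\mathsf K_\varphi\|_{\mathrm{TV}}\le2e^{-L}.
\]
Markov kernels are contractions in total variation. Replacing all $O(L^7)$ kernels by their approximations therefore changes the law of $\varphi_{n+1}$ on the circle by $O(L^7e^{-L})$.

The approximate law is computable. Indeed, by \eqref{coeff}, applying $\widehat{\mathsf K}$ to a measure requires only its Fourier coefficients with $|\nu|\le\Omega+2R$. For the first block these come from Lemma \ref{initial} if $\tau<L^{13}$, and from $\varphi_{j_0}=0$ otherwise. The errors in Lemma \ref{initial} contribute $L^{O(1)}e^{-2L}$, since $|c_{\nu,r}|\le2$ by \eqref{coeff}. After the first block every measure has a trigonometric polynomial as its density.

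To return to the real line, let $\Theta$ be the sum of the angles $\theta$ of all blocks. By Lemma \ref{conc}, except with probability $e^{-cL^6}$,
\[
|\varphi_{n+1}-\Theta|\le\pi L^{27}+O(L^7)<\pi M .
\]
By \eqref{readout} and Lemma \ref{trunc}, we obtain $F_{n,k}(t)$ with error $L^{O(1)}e^{-L}$ by integrating the final trigonometric polynomial over
\[
(\Theta-\pi M,\Theta+\pi M)\cap(-\infty,\pi k).\qquad\qed
\]

\subsection{Proof of Theorem \ref{sampling}}

We use inversion and rejection with approximations of increasing accuracy, a standard device \cite{Dev}. Write $F=F_{n,k}$. The trace and the traceless part of $J_n$ are independent, so $\lambda_k$ is the sum of an $N(0,2/\beta n)$ variable and an independent variable. It therefore has a positive density $f$ with $|f'|\le\Gamma$, where $\Gamma=Cn$. Also $\bE\lambda_k^2\le\bE\operatorname{tr}J_n^2\le Cn^2$.

\emph{Part (i).} Let $U$ be uniform on $[0,1]$, with its bits drawn as needed, and let $X=F^{-1}(U)$. We find $\lfloor2^mX\rfloor$ by doubling and bisection. This takes $O(m+\log(2+|X|))$ comparisons of $U$ with values $F(x)$, $x\in2^{-m}\bZ$. For each comparison we raise the precision in Theorem \ref{cdf} until the answer is certain. This needs $O(1+\log(1/\Delta))$ digits, where
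\[
\Delta=\inf_{x\in2^{-m}\bZ}|U-F(x)| .
\]
For $0<\eta<1$, split according to whether $|X|\le\eta^{-1/2}$. This gives
\[
\bP(\Delta<\eta)\le C(2^m+n^2)\sqrt\eta .
\]
Thus $\log(1/\Delta)$ and $\log(2+|X|)$ have exponential tails beyond $C(m+\log n)$, and the expected time is polynomial.

\emph{Part (ii).} With the same $U$, find the dyadic intervals $I_m\ni X$ of length $2^{-m}$ for $m=0,1,\dots$. For each, compute an approximation $\hat\pi$ to $\pi_m=\int_{I_m}f$ with error at most $\Gamma4^{-m}$. Stop as soon as $\hat\pi\ge3\Gamma4^{-m}$.

If we have not stopped by stage $m$, then $\pi_m<4\Gamma4^{-m}$. Splitting according to whether $|X|\le2^{m/2}$ shows that this has probability at most $Cn^22^{-m/2}$. So the stopping index has an exponential tail beyond $C\log n$.

The stopping rule depends only on the intervals. Given the final interval, $X$ therefore has density $f/\pi_m$ on $I_m$, and we may return a fresh sample from that density. Since $\pi_m\ge2\Gamma4^{-m}$, the values of $f$ on $I_m$ lie between $\frac12$ and $\frac32$ times their average $2^m\pi_m$. Also $\frac12\pi_m\le\hat\pi\le\frac32\pi_m$.

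Draw $Y$ uniformly from $I_m$ and $V$ uniformly from $[0,3\cdot2^m\hat\pi]$. Return $Y$ if $V\le f(Y)$, and otherwise repeat. Each trial succeeds with probability at least $2/9$. The test is decided by approximating $f(Y)$ with difference quotients of $F$ at nearby dyadic points. Because $|f'|\le\Gamma$, Theorem \ref{cdf} gives $r$ digits of $f(Y)$ in time polynomial in $r$, $\log n$ and $\log(2+|Y|)$. Since $V$ is uniform and independent of $Y$, the number of digits needed has an exponential tail beyond $m+O(1)$. The total expected time is $(\log n)^{O(1)}$. \qed

\appendix

\section{Proof of Theorem \ref{products}}

We repeatedly use one fact. Let a function be analytic and bounded by $1$ on a disc of radius at most $3\rho$. On the concentric disc of radius smaller by $\rho/N$, it is approximated within $e^{-Q}$ by its Taylor polynomial of degree $O(N(Q+\log N))$. The coefficients are found to the required accuracy from values on a circle, by a discrete Fourier transform.

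\subsection{The case (a)}

Replace $A$ by a Taylor polynomial whose error on $[0,\rho]$ is at most $e^{-P-CK}/\rho$. This changes the product by at most $e^{-P}/2$. Define
\[
S_0=I,\qquad S_{r+1}(x)=\sum_{0\le j<x}(A(j)-I)S_r(j).
\]
The product equals $\sum_rS_r(\rho)$, and $\|S_r(\rho)\|\le(2K)^r/r!$. So $O(K+P)$ terms suffice. Each $S_r$ is a polynomial in $x$ of degree polynomial in $K$ and $P$, and is found from its predecessor by the formula for sums of powers.

\subsection{The case (b)}

Let $N=\lceil10(K+P)\rceil$. The hypothesis gives $C_*D(K+P)\le4\rho$. Taking $C_*$ large, we may therefore assume that $\rho/N$ is large and $K/\rho$ is small.

We construct $A_0=A,A_1,\dots,A_N$, with $A_r$ analytic on $|x|\le3\rho-r\rho/N$. Write $A_r=\Lambda_r+E_r$ for the splitting into diagonal and off-diagonal parts. We shall have
\begin{equation}\label{induct}
\|E_r\|\le e_r:=2^{1-r}K/\rho,\qquad\|\Lambda_r-\Lambda\|\le(3-2^{1-r})K/\rho .
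\end{equation}
This holds for $r=0$. Given \eqref{induct}, the entries of $\Lambda_r$ are separated by at least $C_*D(K+P)/2\rho$. Define $W$ with zero diagonal by
\[
W_{kl}=\frac{(E_r)_{kl}}{(\Lambda_r)_{ll}-(\Lambda_r)_{kk}},
\qquad\text{so that}\qquad
\|W\|\le\frac{2\rho e_r}{C_*(K+P)}\le\frac{2^{2-r}}{C_*}.
\]
Then $A_r(I+W)=(I+W)\Lambda_r+E_rW$. Put
\[
A_{r+1}(x)=(I+W(x+1))^{-1}A_r(x)(I+W(x)).
\]
It follows that
\[
A_{r+1}-\Lambda_r=(I+W(x+1))^{-1}\big[E_rW+(W(x)-W(x+1))\Lambda_r\big].
\]
By Cauchy's estimate, on the next disc this has norm at most
\[
C\sup\|W\|\,(e_r+N/\rho)\le Ce_r/C_*\le e_r/8,
\]
where $C$ is absolute.

In the computation we replace $W$ by a Taylor polynomial $W_r$, so accurate on a disc midway between the two that the last bound becomes $e_r/4$. We define $A_{r+1}$ using $W_r$. This gives \eqref{induct} for $r+1$. With $U_r=(I+W_0)\cdots(I+W_{r-1})$ we have exactly
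\[
A_r(x)=U_r(x+1)^{-1}A(x)U_r(x).
\]
So $A_r$ can be evaluated directly from $A$ and the stored polynomials, and the $U_r^{\pm1}$ are bounded by $2$.

The required product is
\[
U_N(\rho)\,A_N(\rho-1)\cdots A_N(0)\,U_N(0)^{-1}.
\]
For real $x$ we have $\|\Lambda_N(x)\|\le1+3K/\rho$. Replacing $A_N$ by $\Lambda_N$ therefore costs at most $CK2^{-N}e^{4K}\le e^{-P}/2$.

On $|x|\le2\rho$ the entries of $\Lambda_N$ have modulus in $[\frac14,4]$. By the Borel--Carath\'eodory inequality they have bounded analytic logarithms on $|x|\le3\rho/2$. Approximate these logarithms by Taylor polynomials with error $e^{-P-CK}/\rho$ on $[0,\rho]$, sum the polynomials in closed form, and exponentiate. This gives the product of the diagonal matrices and completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABZ} F.~Augeri, R.~Butez and O.~Zeitouni. A CLT for the characteristic polynomial of random Jacobi matrices, and the G$\beta$E. {\em Probab. Theory Related Fields} 186, 2023.

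\bibitem{BL} Z.~Benzaid and D.~A.~Lutz. Asymptotic representation of solutions of perturbed systems of linear difference equations. {\em Stud. Appl. Math.} 77, 1987.

\bibitem{Ber} M.~V.~Berry. Quantum phase corrections from adiabatic iteration. {\em Proc. Roy. Soc. London A} 414, 1987.

\bibitem{Bor1} F.~Bornemann. On the numerical evaluation of distributions in random matrix theory: a review. {\em Markov Process. Related Fields} 16:803--866, 2010.

\bibitem{Bor2} F.~Bornemann. Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge. arXiv:2403.07628.

\bibitem{Dev} L.~Devroye. {\em Non-Uniform Random Variate Generation}. Springer, 1986.

\bibitem{DH} L.~Devroye and J.~Hamdan. A note on the exact simulation of a random eigenvalue of a GUE matrix. arXiv:2304.03741.

\bibitem{DE} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles. {\em J. Math. Phys.} 43:5830--5847, 2002.

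\bibitem{EP} A.~Edelman and P.-O.~Persson. Numerical methods for eigenvalue distributions of random matrices. arXiv:math-ph/0501068.

\bibitem{LP} G.~Lambert and E.~Paquette. Strong approximation of Gaussian $\beta$ ensemble characteristic polynomials: the hyperbolic regime. {\em Ann. Appl. Probab.} 33, 2023.

\bibitem{LR} M.~Ledoux and B.~Rider. Small deviations for beta ensembles. {\em Electron. J. Probab.} 15:1319--1343, 2010.

\bibitem{Nei} A.~I.~Neishtadt. The separation of motions in systems with rapidly rotating phase. {\em J. Appl. Math. Mech.} 48:133--139, 1984.

\bibitem{OT} S.~Olver and T.~Trogdon. Numerical solution of Riemann--Hilbert problems: random matrix theory and orthogonal polynomials. {\em Constr. Approx.} 39:101--149, 2014.

\bibitem{RRV} J.~Ram\'{\i}rez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. {\em J. Amer. Math. Soc.} 24:919--944, 2011.

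\bibitem{Tre} L.~N.~Trefethen. {\em Approximation Theory and Approximation Practice}, Chapter 19. SIAM, 2013.

\bibitem{TZ} T.~Trogdon and Y.~Zhang. Computing the Tracy--Widom distribution for arbitrary $\beta>0$. {\em SIGMA} 20, 2024.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. {\em Invent. Math.} 177:463--508, 2009.

\end{thebibliography}
\end{document}
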